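\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem*{thmS}{Theorem S}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\begin{abstract}
Dickson introduced amicable triples in 1913. We deduce from recent work on smooth shifted primes that there are infinitely many of them, and that for every $k\geq 3$ the number of amicable $k$-tuples up to $x$ is $x^{k-1-o(1)}$.
\end{abstract}

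\title{Infinitely many amicable triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns amicable $k$-tuples, which are positive integers $n_1<\dots<n_k$ with
$$\sigma(n_1)=\dots=\sigma(n_k)=n_1+\dots+n_k.$$
For $k=2$ these are the amicable pairs, such as $(220,284)$. Erd\H{o}s~\cite{Erdos55} conjectured that $x^{1-o(1)}$ integers up to $x$ belong to an amicable pair, but it is not even known that there are infinitely many. Upper bounds have been more accessible, see Pomerance~\cite{Pomerance} and Pollack~\cite{Pollack}. Amicable triples, such as $(1980,2016,2556)$, were introduced by Dickson~\cite{Dickson}, and longer tuples were studied by Mason~\cite{Mason}. Many examples have been found, but we know of no published proof of infinitude for any $k$.

\medskip

One may also attach weights $\ul w=(w_1,\dots,w_k)\in\N^k$ and ask for solutions of
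\begin{align}\label{equ:main}
\sigma(n_1)=\dots=\sigma(n_k)=w_1n_1+\dots+w_kn_k, \qquad n_1<\dots<n_k.
\end{align}
Equal weights give Mason's multiply amicable tuples. General weights were considered by Dimitrov~\cite{Dimitrov}, who conjectured that (\ref{equ:main}) always has infinitely many solutions. Let $A_{\ul w}(x)$ be the number of solutions with $n_k\leq x$. As $n_1,\dots,n_{k-1}$ determine $n_k$, we have $A_{\ul w}(x)\leq x^{k-1}$.

\medskip

Erd\H{o}s~\cite{Erdos35} discovered how smooth shifted primes produce many integers with the same totient, and his argument applies equally to $\sigma$. Baker and Harman~\cite{BH} found many primes $p$ for which $p+1$ is $p^{0.2961}$-smooth, and Lichtman~\cite{Lichtman} lowered the exponent to $0.2844$. Recently OpenAI~\cite[Theorem 1.1]{OpenAI} reached every positive exponent for the shift $p-1$, with a count of $y^{1-o(1)}$ primes up to $y$. Li and Zhuang~\cite[Theorem 1.4]{LZ} carried that proof over to $p+1$. We need the following weak form of their result.

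\begin{thmS}[\cite{OpenAI,LZ}]
Let $\eta>0$. For all large $y$, there are at least $y^{1-\eta}$ primes $p\leq y$ for which $p+1$ has no prime factor greater than $y^{\eta}$.
\end{thmS}

Our goal is to show that the trivial upper bound for $A_{\ul w}(x)$ has the correct exponent whenever $k\geq3$.

\begin{thm}\label{thm}
For every $k\geq 3$ and every $\ul w\in\N^k$ we have $A_{\ul w}(x)=x^{k-1-o(1)}$ as $x\to\infty$. In particular, there are infinitely many amicable triples.
\end{thm}

This proves Dimitrov's conjecture for all $k\geq 3$. Since an amicable triple is determined by two of its members, it also shows that $x^{1-o(1)}$ integers up to $x$ belong to an amicable triple, which is the analogue of Erd\H{o}s's conjecture. The case $k=2$ is a binary additive problem and remains open.

Both \cite{OpenAI} and \cite{LZ} are preprints, and the second relies on intermediate results of the first. We use them only through the statement of Theorem~S. All our other inputs are classical.

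\subsection{Proof strategy}
Theorem~S provides integers $M$ for which $\sigma(b)=M$ has nearly $M$ solutions. We would like to solve a linear equation in these $b$ by the circle method.

\medskip

We first choose a convenient set of solutions. It is a product of blocks of many different sizes, and no integer divides too many of its elements. Such a set can be factorized at every scale, so bilinear estimates control the minor arcs, much as in Harper's work on smooth numbers~\cite{Harper}. Only a bounded number of major arcs remain.

\medskip

The major arcs are the main difficulty. Theorem~S says nothing about residue classes, and our set might lie in the class $1$ modulo every small prime. We therefore multiply the variables by integers $v_1,\dots,v_k$ which have the same divisor sum but lie in different residue classes. These are built from primes of the form $rt-1$. A second moment argument, modelled on Elliott's study of the group generated by shifted primes~\cite{Elliott}, shows that the ratios $v_i/v_j$ can be chosen freely in a subgroup of $\Zh^\times$ of index at most $16$. The prime factors of the $v_i$ create new major arcs, which we remove by averaging over $t$.

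\medskip

A few primes may still cause a local obstruction, and we also have to place the right-hand side of the equation in a suitable real interval. For both purposes we use a common factor $g$, as in the constructions of Euler and Dickson. If $N_1,\dots,N_k$ are coprime to $g$ and have divisor sum $m$, then the numbers $gN_i$ satisfy the equations in (\ref{equ:main}) precisely when
\begin{align}\label{equ:rule}
w_1N_1+\dots+w_kN_k=m\,\sigma(g)/g.
\end{align}
To remove an obstruction at $\ell$, we put a large power of $\ell$ into $g$. This multiplies $\sigma(g)/g$ by about $\ell/(\ell-1)$, whereas (\ref{equ:rule}) forces $\sigma(g)/g\leq w_1+\dots+w_k$. With the help of three numerical examples, the index bound $16$ is good enough even for triples.

\subsection{Structure of the paper}
In Section~\ref{sec:local} we construct the integers $v_i$, prove the index bound and decide which primes will be handled by the common factor.

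\smallskip
In Section~\ref{sec:fibre} we build a large set of integers with the same divisor sum and bound its exponential sum.

\smallskip
In Section~\ref{sec:circle} we apply the circle method and show that the main term can be made positive.

\smallskip
In Section~\ref{sec:proof} we choose the common factor and deduce Theorem~\ref{thm}.

\subsection{Notation}
We fix $k\geq3$ and $\ul w$, and put $w=w_1+\dots+w_k$. Vectors are underlined and are multiplied entrywise. The letters $p$ and $\ell$ are reserved for primes, and $\nu_\ell$ is the $\ell$-adic valuation. For a finite set $\Sigma$ of primes we write
$$n_\Sigma=\prod_{\ell\in\Sigma}\ell^{\nu_\ell(n)}\qquad\mbox{and}\qquad \Pi(\Sigma)=\prod_{\ell\in\Sigma}\frac{\ell}{\ell-1}.$$

We put $\Zh=\prod_\ell\Z_\ell$ and $U=\Zh^\times$. The denominator of $\rho\in\Q/\Z$ is $\den(\rho)$. For $n\in\Zh$, the product $n\rho\in\Q/\Z$ is defined by reducing $n$ modulo $\den(\rho)$. As usual $e(z)=\exp(2\pi iz)$, the distance from $z$ to $\Z$ is $\|z\|$, and $\omega(q)$ counts the primes dividing $q$. Probability and expectation are denoted by $\Prob$ and $\E$.

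\section{Residue classes of integers with the same divisor sum}\label{sec:local}

This section contains the local part of the argument. It does not use Theorem~S.

\subsection{Important definitions}

\begin{defn}[Linked units]\label{def:linked}
We call $(u,u')\in U^2$ linked if the following holds for every $W\in\N$. There are arbitrarily large $Y$ for which one can find distinct positive integers $r_1,\dots,r_k\leq(\log Y)^5$, with
$$r_1\equiv u+1 \pmod W\qquad\mbox{and}\qquad r_2\equiv\dots\equiv r_k\equiv u'+1\pmod W,$$
such that each of the two sets
$$\mathcal T_\tau=\{t\in(Y,2Y]\cap\Z:\ t\equiv\tau \ (\mathrm{mod}\ W),\ r_it-1\mbox{ is prime for all } i\}\qquad(\tau=0,1)$$
has at least $Y(\log Y)^{-4k}$ elements.

We let $H$ be the closed subgroup of $U$ generated by the ratios $u/u'$ of linked pairs.
\end{defn}

A linked pair gives us many $k$-tuples with a common divisor sum.

\begin{defn}[Cyclic products]\label{def:cyclic}
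Take data as in Definition~\ref{def:linked}, and read the indices of the $r_i$ modulo $k$. For $\ul t\in\mathcal T_0^{k-1}\times\mathcal T_1$ put
$$P_{ij}=r_{i+j}t_j-1\qquad\mbox{and}\qquad v_i=P_{i1}\cdots P_{ik}.$$
We call $\ul t$ regular if the $k^2$ primes $P_{ij}$ are distinct.
\end{defn}

As $Y\to\infty$, we have $Y-1<P_{ij}\leq Y^{1+o(1)}$, and the proportion of $\ul t$ which are not regular is at most $Y^{-1+o(1)}$. For regular $\ul t$ the $v_i$ are pairwise coprime, and
\begin{align}\label{equ:v}
\begin{split}
&\sigma(v_i)=r_1\cdots r_k\,t_1\cdots t_k\equiv0\pmod W,\qquad v_i=(1+o(1))\sigma(v_i),\\
&\ul v\equiv(-1)^{k-1}(u,u',\dots,u')\pmod W.
\end{split}
\end{align}

\subsection{The index bound}
The number $16$ below is the square of the constant in the upper bound of Bombieri and Davenport~\cite{BD} for prime pairs.

\begin{lemma}\label{lem:index}
For any $u_1,\dots,u_{17}\in U$ there are indices $\mu\neq\mu'$ such that $(u_\mu,u_{\mu'})$ is linked. In particular, every pair $(u,u)$ is linked, and $H$ is open of index at most $16$.
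\end{lemma}

\begin{proof}
Fix $W$, let $Y$ be large and put $L=\log Y$. Let $V$ be the least common multiple of $W$ and the primes up to $\log L$, so that $V\leq L^2$. If $\Delta\leq L^{O(1)}$ is a positive multiple of $V$, then its prime factors above $\log L$ have reciprocal sum $O(1/\log\log L)$. Hence
\begin{align}\label{equ:Delta}
\Delta/\phi(\Delta)\sim V/\phi(V).
\end{align}
Let $\mathcal R_\mu$ consist of the first $\lfloor L^3\rfloor$ positive integers $r\equiv u_\mu+1\pmod V$. Choose $t^{(0)}$ and $t^{(1)}$ independently and uniformly from the integers in $(Y,2Y]$ with $t^{(\tau)}\equiv\tau\pmod V$. Put $\varpi=V/(\phi(V)L)$.

For $r\in\mathcal R_\mu$ the class $r\tau-1$ is reduced modulo $rV$. The Siegel--Walfisz theorem and (\ref{equ:Delta}) therefore give
$$\Prob(rt^{(\tau)}-1\mbox{ is prime})\sim\varpi.$$
Let $r'\neq r$ be another element of $\mathcal R_\mu$, and put $\Delta=rr'|r-r'|V$. For squarefree $q$ coprime to $\Delta$, the condition $q\mid r't^{(\tau)}-1$ places $rt^{(\tau)}-1$ in one reduced class modulo $rVq$. By the Bombieri--Vinogradov theorem, the values of $r't^{(\tau)}-1$ for which $rt^{(\tau)}-1$ is prime thus have density function $1/\phi(q)$ and level of distribution $Y^{1/2-o(1)}$. We apply the linear upper bound sieve~\cite[Chapter 12]{FI} with sifting parameter $2$. It shows that
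$$\Prob(rt^{(\tau)}-1\mbox{ and }r't^{(\tau)}-1\mbox{ are prime})\leq(4+o(1))\,\varpi\,\frac{\Delta}{\phi(\Delta)L}=(4+o(1))\varpi^2.$$
Both estimates are uniform in $r$ and $r'$.

Let $Z_\mu$ count the $r\in\mathcal R_\mu$ for which $rt^{(0)}-1$ and $rt^{(1)}-1$ are both prime. By independence,
$$\E Z_\mu\sim L^3\varpi^2\to\infty\qquad\mbox{and}\qquad \E Z_\mu^2\leq(16+o(1))(\E Z_\mu)^2.$$
The Cauchy--Schwarz inequality gives $\Prob(Z_\mu\geq k)\geq 1/16-o(1)$. There are $17$ indices, so with probability $\gg1$ we have $Z_\mu,Z_{\mu'}\geq k$ for some $\mu\neq\mu'$. In that event we can select distinct $r_1\in\mathcal R_\mu$ and $r_2,\dots,r_k\in\mathcal R_{\mu'}$ among the integers counted.

There are $O(L^{3k})$ possible selections, so one of them is valid with probability $\gg L^{-3k}$. For this selection $|\mathcal T_\tau|\gg YL^{-3k-2}$, which suffices as $3k+2<4k$. Finally, some pair $(\mu,\mu')$ occurs, with arbitrarily large $Y$, for infinitely many $W$ of the form $n!$. This pair works for every $W$.
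\end{proof}

\subsection{Local obstructions}
Let $\Sigma$ be a finite set of primes containing $2$, and let $H^\Sigma$ be the image of $H$ in $\prod_{\ell\notin\Sigma}\Z_\ell^\times$. For $\ell\notin\Sigma$ we put
$$H_\ell=H^\Sigma\cap\Z_\ell^\times\qquad\mbox{and}\qquad d_\ell=[\Z_\ell^\times:H_\ell].$$
These depend on $\Sigma$. Since $\Z_\ell^\times$ is procyclic, $H_\ell$ is the group of $d_\ell$-th powers. Since $H$ is open, $d_\ell=1$ for all but finitely many $\ell$, and $\prod_{\ell\notin\Sigma}H_\ell\subseteq H^\Sigma$. Note that adding $\ell$ to $\Sigma$ divides the index of $H^\Sigma$ by $d_\ell$.

\begin{prop}\label{prop:local}
There exist a finite set $\Sigma$, containing the prime factors of $2w_1\cdots w_k$, and pairwise coprime positive integers $a_1<\dots<a_k$ with the following properties:
\begin{enumerate}[{\rm(1)}]
\item The $a_i$ have no prime factor in $\Sigma$, and they have a common divisor sum $S$.
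\item $\Pi(\Sigma)<(w_1a_1+\dots+w_ka_k)/S$.
\item For each $\ell\notin\Sigma$ with $d_\ell>1$, the equation $\sum_i w_ia_ih_i=0$ has a solution $\ul h\in H_\ell^k$.
\end{enumerate}
\end{prop}

\begin{proof}
We start with the set of prime factors of $2w_1\cdots w_k$ and add primes one at a time. By Lemma~\ref{lem:index}, the values of $d_\ell$ at the moments of addition have product at most $16$.

Call $\ell\notin\Sigma$ obstructing if $d_\ell>1$ and $\sum w_ih_i=0$ has no solution in $H_\ell^k$. Suppose we reach a set with no obstructing prime and with $\Pi(\Sigma)<w$. Then we apply Definition~\ref{def:cyclic} to the linked pair $(1,1)$, with $W$ sufficiently divisible and $Y$ large, and let $\ul a$ be the increasing rearrangement of $\ul v$ for a regular $\ul t$. By (\ref{equ:v}), this choice has all three properties. We will reach such a set in all cases but one.

Observe that a prime $\ell\geq7$ with $d_\ell=2$ is not obstructing. Indeed, choose non-zero $z_3,\dots,z_k$ modulo $\ell$ with $s=\sum_{i\geq3}w_iz_i^2\not\equiv0$. The projective conic $w_1z_1^2+w_2z_2^2+sz^2=0$ has $\ell+1$ points modulo $\ell$, and at most six have a zero coordinate. Any other point lifts by Hensel's lemma.

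\medskip
\ul{Case I: $w\geq5$.} We add obstructing primes until none is left. At most two primes $\ell\geq7$ are added, since each has $d_\ell\geq3$. If the weights have no prime factor $\geq7$, then
$$\Pi(\Sigma)\leq\Pi(\{2,3,5,7,11\})=77/16<5.$$
Otherwise, let $\ell^*$ be the largest prime factor of the weights. Then $\Pi(\Sigma)\leq\frac{77}{16}\prod_{n=7}^{\ell^*}\frac n{n-1}=\frac{77}{96}\ell^*<w$.

\medskip
\ul{Case II: $w=4$.} Up to order, $\ul w$ is $(1,1,2)$ or $(1,1,1,1)$. So $\ell$ is not obstructing if $-1\in H_\ell$. This covers $d_\ell=3$, and also $d_5=2$. Hence an obstructing prime $\ell\geq5$ has $d_\ell\geq4$. Again we add obstructing primes until none is left. At most two are added, and so $\Pi(\Sigma)\leq15/4$.

\medskip
In the remaining cases $\ul w=(1,1,1)$, and we never add the prime $3$. Let $d^*$ be the index of the image of $H$ in $\Z_3^\times$. Put $G=(\prod_{\ell\notin\Sigma}\Z_\ell^\times)/H^\Sigma$, and let $G'$ be the subgroup generated by the images of the $\Z_\ell^\times$ with $\ell\geq5$. At every stage $|G/G'|=d^*$.

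\medskip
\ul{Case IIIa: $w=3$ and $3\nmid d^*$.} We add a prime $\ell\geq7$ whenever $d_\ell\geq3$, and we add $5$ if $d_5\geq2$. As $2\cdot3\cdot3>16$, at most two primes are added, and so $\Pi(\Sigma)\leq35/12<3$. At the end $G'$ is a $2$-group. Thus $3\nmid|G|$ and $d_3\leq2$. The group $H_3$ then contains $1$ and $-2$, so no prime is obstructing.

\medskip
\ul{Case IIIb: $w=3$ and $3\mid d^*$.} Here $d^*\in\{3,6,9\}$. We add a prime $\ell\geq5$ whenever $d_\ell>1$. At the end $G'$ is trivial and $d_3=d^*$. The added primes satisfy $\prod d_\ell\leq16/d^*$, so there are at most two of them, and none if $d^*=9$. Again $\Pi(\Sigma)\leq35/12$. Now consider the following triples:
$$\begin{array}{c|c|c}
\ul a & S & a_1+a_2+a_3\\ \hline
(29\cdot503,\ 83\cdot179,\ 89\cdot167) & 15120 & 44307=27\cdot1641\\
(59\cdot431,\ 71\cdot359,\ 107\cdot239) & 25920 & 76491=27\cdot2833\\
(79\cdot1259,\ 139\cdot719,\ 223\cdot449) & 100800 & 299529=9\cdot33281
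\end{array}$$
In each row $a_1+a_2+a_3>35S/12$. The eighteen primes are odd and distinct, so some row avoids $\Sigma$, and we take the first such row. Only $\ell=3$ needs to be checked in (3). We put $h_1=h_2=1$ and $h_3=-(a_1+a_2)/a_3$. If $d^*\in\{3,6\}$, then $h_3\in1+9\Z_3\subseteq H_3$. If $d^*=9$, we are using the top row, and $h_3\in1+27\Z_3\subseteq H_3$.
\end{proof}

From now on we fix $\Sigma$, $\ul a$ and $S$ as in Proposition~\ref{prop:local}, and put $d=\prod_{\ell\notin\Sigma}d_\ell$. We also fix $\lambda>0$ so small that
\begin{align}\label{equ:lambda}
k^2\lambda\leq\frac1{2d^k},\qquad \Pi(\Sigma)<\frac{1-\lambda}{S}\sum_{i=1}^kw_ia_i,\qquad a_i<(1-\lambda)^2a_{i+1}\quad(1\leq i<k).
\end{align}

\section{Exponential sum estimates}\label{sec:fibre}

We now construct the set to which the circle method will be applied. Fix $\theta\in(0,1/100]$ and put $\eta=\theta/30$. Implied constants may depend on $\theta$ and on the choices made so far.

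\subsection{Construction of the blocks}
We combine the pigeonhole argument of Erd\H{o}s~\cite{Erdos35} with the passage to a spread subfamily, a device familiar from work on sunflowers~\cite{ALWZ}.

\begin{lemma}\label{lem:blocks}
There exist $j_0$, disjoint finite sets of primes $\mathcal P_j$ $(j\geq j_0)$, and non-empty sets $\mathcal B_j$ of squarefree products of primes in $\mathcal P_j$, such that the following hold with $\mathcal P=\bigcup_j\mathcal P_j$:
\begin{enumerate}[{\rm(1)}]
\item $\mathcal P$ has $O(z^{1-\eta})$ elements up to $z$, and $\sum_{p\in\mathcal P}1/p\leq\lambda$. No $p\in\mathcal P$ lies in $\Sigma$, divides $a_1\cdots a_k$ or has $d_p>1$.
\item The elements of $\mathcal B_j$ have a common divisor sum $M_j>1$, and $(M_j)_\Sigma\leq M_j^\theta$.
\item For every $q\in\N$, at most $q^{\theta-1}|\mathcal B_j|$ elements of $\mathcal B_j$ are divisible by $q$.
\item $M_{j+1}\ll(M_{j_0}\cdots M_j)^\theta$.
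\end{enumerate}
\end{lemma}

\begin{proof}
Let $j_0$ be large. For each $j\geq j_0$ in turn, put $y=2^j$ and consider the primes given by Theorem~S. We discard those with $p\leq y^{1-2\eta}$, those with $(p+1)_\Sigma>y^{2\eta}$, and those used earlier. We let $\mathcal P_j$ consist of $\lceil y^{1-3\eta}\rceil$ of the remaining primes. This is possible because only $O(y^{1-3\eta/2})$ primes are discarded. Property (1) follows by summing geometric series.

Put $K=\lfloor y^{2\eta}\rfloor$ and $X=X_j=y^K$. There are at least $(|\mathcal P_j|/K)^K\geq X^{1-5\eta}$ products of $K$ distinct primes from $\mathcal P_j$, all at most $X$. Their divisor sums are $y^\eta$-smooth and at most $X^2$, so they take at most $(1+2\log X/\log 2)^{y^\eta}\leq X^\eta$ values. Hence some set $\mathcal A$ of at least $X^{1-6\eta}$ such products has a common divisor sum.

Choose $q_0$ to maximize $q_0^{1-\theta}\,\#\{n\in\mathcal A:q_0\mid n\}$, and let $\mathcal B_j=\{n/q_0:n\in\mathcal A,\ q_0\mid n\}$. The elements of $\mathcal A$ are squarefree, so $\mathcal B_j$ also has a common divisor sum $M_j$. Comparing $q_0$ with $qq_0$ gives (3). Comparing $q_0$ with $1$ gives
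$$X^{1-6\eta}\leq q_0^{1-\theta}|\mathcal B_j|\leq q_0^{-\theta}X.$$
Thus $q_0\leq X^{1/5}$, and so $X^{1/2}\leq|\mathcal B_j|\leq M_j\leq X^2$. Now $(M_j)_\Sigma\leq X^{2\eta}\leq M_j^{4\eta}$, which proves (2).

Finally, $\log X_{j+1}/\log X_j\to2^{2\eta}\leq1+2\eta$. It follows that $\log M_{j+1}\leq9\eta\log(M_{j_0}\cdots M_j)$ for large $j$, which proves (4).
\end{proof}

\begin{defn}[Generating function]\label{def:F}
For $J\geq j_0$, let $b$ be a uniformly random element of $\mathcal B=\mathcal B_{j_0}\cdots\mathcal B_J$, and let $M=M_{j_0}\cdots M_J=\sigma(b)$. For $\alpha\in\R/\Z$ put
$$F(\alpha)=\E\,e(\alpha b)\qquad\mbox{and}\qquad\hgt(\alpha)=\min_{q\in\N}\max\{q,M\|q\alpha\|\}.$$
\end{defn}

No implied constant will depend on $J$. The factors of $b$ from different blocks are independent. If $b'$ is the product of the factors from some fixed set of blocks, and $M'=\sigma(b')$, then Lemma~\ref{lem:blocks} gives
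\begin{align}\label{equ:sub}
(1-\lambda)M'\leq b'\leq M',\qquad \Prob(q\mid b')\leq q^{\theta-1},\qquad\max_n\Prob(b'=n)\ll (M')^{\theta-1}.
\end{align}
In particular $|\mathcal B|\gg M^{1-\theta}$, and
\begin{align}\label{equ:gcd}
\E\,(b',q)\leq\sum_{s\mid q}s^\theta\ll q^{2\theta}.
\end{align}
Moreover, if $1\leq Z\leq M$, then the longest initial segment of blocks with $M'\leq Z$ has $M'\gg Z^{1-\theta}$.

\subsection{The minor arc bound}

\begin{prop}\label{prop:minor}
For every $Q\geq1$ we have
$$\int_{\hgt(\alpha)\geq Q}|F(\alpha)|^k\,\mathrm d\alpha\ll\frac{Q^{-1/5}}{M}.$$
\end{prop}

\begin{proof}
Let $\mathcal X$ be a $1/M$-spaced set of points with $Q\leq\hgt(\alpha)<2Q$. We will show that
\begin{align}\label{equ:two}
\max_{\alpha\in\mathcal X}|F(\alpha)|\ll Q^{2\theta-1/3}\qquad\mbox{and}\qquad\sum_{\alpha\in\mathcal X}|F(\alpha)|^2\ll Q^{7\theta}.
\end{align}
Since $k\geq3$ and $|F|\leq1$, these bounds give $\sum_{\mathcal X}|F|^k\ll Q^{-1/5}$. The proposition then follows by averaging over translates of $M^{-1}\Z/\Z$ and summing over dyadic ranges.

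By Dirichlet's approximation theorem we may assume $Q\leq M^{1/2}$. Each $\alpha\in\mathcal X$ can be written as
$$\alpha=r/q+\beta\qquad\mbox{with}\qquad(r,q)=1,\qquad Q\leq\max\{q,qM|\beta|\}<2Q.$$

\medskip
\ul{The pointwise bound.} We may assume that $Q$ is large. Using two initial segments of blocks, we write $b=b_1b_2b_3$ with independent factors, where $B_1=\sigma(b_1)$ and $B_2=\sigma(b_2)$ satisfy
$$B_1,B_2\gg Q^{1-2\theta}\qquad\mbox{and}\qquad Q^{2-2\theta}\ll M':=B_1B_2\leq Q^2.$$
Put $R=Q^{2/3}$ and fix $b_3$. There is a reduced fraction $r'/s$ with $s\leq M'/R$ and $|sb_3\alpha-r'|\leq R/M'$. If $s>R$, then Vinogradov's bilinear estimate~\cite[Chapter 13]{IK} and (\ref{equ:sub}) give
$$\big|\E_{b_1,b_2}\,e(\alpha b_1b_2b_3)\big|\ll(M')^{(\theta-1)/2}\Big(\frac{M'}s+B_1+B_2+s\Big)^{1/2}\log M'\ll Q^{2\theta-1/3}.$$

Suppose instead that $s\leq R$. As $M/(2M')\leq b_3\leq M/M'$, we have $|sb_3\beta|\leq2QR/(qM')<1/2$ and
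$$\|sb_3r/q\|\leq4QR/(qM')<1/q.$$
Hence $q\mid sb_3$. It follows that $q\leq s\,(b_3,q)$ and $|sb_3\beta|\leq R/M'$, so that $sM|\beta|\leq2R$. Therefore $Q\leq2R\,(b_3,q)$. By (\ref{equ:gcd}) this event has probability $O(Q^{2\theta-1/3})$, and the first bound in (\ref{equ:two}) follows.

\medskip
\ul{The mean square bound.} Now write $b=b'b''$, where $b'$ comes from the shortest initial segment with $M'=\sigma(b')>20Q^3$. If there is no such segment, take $b'=b$. In either case $M'\ll Q^4$. Put $F_1(\alpha)=\E\,e(\alpha b')$. By the Cauchy--Schwarz inequality and (\ref{equ:gcd}),
\begin{align}\label{equ:cs}
|F(\alpha)|^2\ll Q^{2\theta}\,\E\,\frac{|F_1(b''\alpha)|^2}{(b'',q)}.
\end{align}

Fix $b''$ and a divisor $s<2Q$ of $b''$, and consider the $\alpha\in\mathcal X$ with $(b'',q)=s$. We claim that $b''\alpha$ lies in a given arc of length $1/M'$ for only $O(s)$ of them. This is clear if $b'=b$. Otherwise $|b''\beta|\leq2Q/M'$, so the corresponding fractions $b''r/q$ lie within $5Q/M'<1/(4Q^2)$ of each other, and hence coincide modulo $1$. This determines $q$, and determines $r$ modulo $q/s$. The values of $\beta$ then lie within $2/M$ of each other, and the claim follows.

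By the large sieve and (\ref{equ:sub}), the sum of $|F_1(b''\alpha)|^2$ over these $\alpha$ is $O(s(M')^\theta)$. Inserting this into (\ref{equ:cs}), we obtain
$$\sum_{\alpha\in\mathcal X}|F(\alpha)|^2\ll Q^{6\theta}\sum_{s<2Q}\Prob(s\mid b'')\ll Q^{7\theta},$$
as required.
\end{proof}

\section{The circle method}\label{sec:circle}

We have no asymptotic formula for $F$ on the major arcs, so we use compactness. Any infinite sequence of values of $J$ has a subsequence along which $(b,b/M)$ converges in distribution to a random element $(\mathbf b,\mathbf z)$ of $\Zh\times[1-\lambda,1]$. Throughout this section, $J\to\infty$ along such a subsequence.

\subsection{Important definitions}
For $\rho\in\Q/\Z$ and $\beta\in\R$ put
$$f(\rho,\beta)=\E\,e(\mathbf b\rho+\mathbf z\beta)=\lim_{J\to\infty}F(\rho+\beta/M)\qquad\mbox{and}\qquad\hgt(\rho,\beta)=\den(\rho)\max\{1,|\beta|\}.$$
For fixed $(\rho,\beta)$ and large $J$ we have $\hgt(\rho+\beta/M)=\hgt(\rho,\beta)$. Proposition~\ref{prop:minor} and Fatou's lemma thus give
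\begin{align}\label{equ:tail}
\sum_{\rho\in\Q/\Z}\int_{\hgt(\rho,\beta)\geq Q}|f(\rho,\beta)|^k\,\mathrm d\beta\ll Q^{-1/5}\qquad(Q\geq1).
\end{align}
Put $\ul\gamma^0=\ul w\,\ul a/S$, and fix a cube $\Gamma=[C^{-1},C]^k$ which contains $\ul\gamma^0$ in its interior.

\begin{defn}[Limiting density]\label{def:D}
A coefficient vector is an element of $\Zh^k$ in which each entry is a positive integer times a unit. For a coefficient vector $\ul c$, and for $\ul\gamma\in\Gamma$, $n\in\Zh$ and $\xi\in\R$, we put
$$D(\ul c,\ul\gamma;n,\xi)=\sum_{\rho\in\Q/\Z}\int_\R e(-n\rho-\xi\beta)\prod_{i=1}^kf(c_i\rho,\gamma_i\beta)\,\mathrm d\beta.$$
\end{defn}

The map $\rho\mapsto c_i\rho$ has finite kernel, and $\hgt(c_i\rho,\gamma_i\beta)\gg_{\ul c}\hgt(\rho,\beta)$. By H\"older's inequality and (\ref{equ:tail}), the expression for $D$ converges absolutely, and the range $\hgt(\rho,\beta)\geq Q$ contributes $O_{\ul c}(Q^{-1/5})$. This bound is unchanged when $\ul c$ is multiplied by $\ul h\in U^k$. Hence $D(\ul c\,\ul h,\ul\gamma;n,\xi)$ is a uniformly continuous function of $(\ul h,\ul\gamma,n,\xi)$.

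Let $(\mathbf b_i,\mathbf z_i)$ be independent copies of $(\mathbf b,\mathbf z)$. By Fourier inversion on $\Zh\times\R$, the function $D(\ul c,\ul\gamma;\cdot,\cdot)$ is the probability density of $(\sum c_i\mathbf b_i,\sum\gamma_i\mathbf z_i)$. In particular it is non-negative, and it vanishes unless
\begin{align}\label{equ:support}
(1-\lambda)(\gamma_1+\dots+\gamma_k)\leq\xi\leq\gamma_1+\dots+\gamma_k.
\end{align}

\subsection{Asymptotics}

\begin{lemma}\label{lem:asymptotic}
Fix $\ul c\in\N^k$ and $T\in\N$ with $\ul c/T\in\Gamma$. Let $b_1,\dots,b_k$ be independent copies of $b$. Then, uniformly in $N\in\Z$,
$$TM\cdot\Prob(c_1b_1+\dots+c_kb_k=N)=D\Big(\ul c,\frac{\ul c}T;N,\frac N{TM}\Big)+o(1).$$
\end{lemma}

\begin{proof}
The probability equals $\int_0^1e(-N\alpha)\prod_iF(c_i\alpha)\,\mathrm d\alpha$. Fix $Q\in\N$ and put $W=Q!\,c_1\cdots c_k$. As major arcs we take the points $\alpha=\rho+\beta/(TM)$ with $\den(\rho)\mid W$ and $|\beta|\leq TQ$.

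Outside these arcs $\hgt(c_i\alpha)\geq Q$ for every $i$. Since $\alpha\mapsto c_i\alpha$ preserves measure, H\"older's inequality and Proposition~\ref{prop:minor} bound the contribution of the minor arcs by $O(Q^{-1/5}/M)$. By dominated convergence, $TM$ times the contribution of the major arcs differs by $o(1)$ from the corresponding part of $D$, uniformly in $N$. The remaining part of $D$ is $O_{\ul c}(Q^{-1/5})$. We let $J\to\infty$ and then $Q\to\infty$.
\end{proof}

\subsection{A positive main term}
Next we use the local solutions from Proposition~\ref{prop:local}.

\begin{lemma}\label{lem:positive}
There exist $\ul h\in H^k$, $\xi_0>\Pi(\Sigma)$ and $n_0\in\Zh$ such that $n_0$ has component $0$ at every $\ell\notin\Sigma$, and
$$D(\ul w\,\ul a\,\ul h,\ul\gamma^0;n_0,\xi_0)>0.$$
\end{lemma}

\begin{proof}
Let $H'$ be the preimage of $\prod_{\ell\notin\Sigma}H_\ell$ in $H$. Choose $h_1,\dots,h_k$ from $H'$ according to Haar measure, independently of each other and of the $(\mathbf b_i,\mathbf z_i)$. Their components at the primes $\ell\notin\Sigma$ are then independent and uniform in the groups $H_\ell$. Put $\mathbf N=\sum_iw_ia_ih_i\mathbf b_i$. We claim that
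\begin{align}\label{equ:lower}
q\,\Prob(q\mid\mathbf N)\gg1\qquad\mbox{for all }q\mbox{ with no prime factor in }\Sigma.
\end{align}

Almost surely the $\mathbf b_i$ are units at all primes outside $\mathcal P$. With probability at least $d^{-k}$, they lie in a common coset of $H_\ell$ for every $\ell\notin\Sigma$ with $d_\ell>1$. The probability that some prime divides two of them is at most $k^2\sum_{p\in\mathcal P}p^{2\theta-2}\leq k^2\lambda$. By (\ref{equ:lambda}), with probability at least $d^{-k}/2$ the first event occurs and the second does not. We condition on such values of the $\mathbf b_i$. The left-hand side of (\ref{equ:lower}) then becomes a product of local factors $\ell^j\,\Prob(\ell^j\mid\mathbf N)$ over $\ell^j\,\|\,q$. At each $\ell\notin\Sigma$, the number $s$ of units among the $w_ia_i\mathbf b_i$ is at least $k-1\geq2$.

If $d_\ell=1$, then evaluating Ramanujan sums shows that the local factor is
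$$1+(-1)^s(\ell-1)^{1-s}\geq1-(\ell-1)^{-2}.$$
The product of these lower bounds over odd primes is positive.

If $d_\ell>1$, choose $j'\geq1$ with $1+\ell^{j'}\Z_\ell\subseteq H_\ell$. As the $\mathbf b_i$ lie in a common coset, Proposition~\ref{prop:local}(3) gives a point of $H_\ell^k$ at which $\mathbf N$ vanishes in $\Z_\ell$. With probability at least $\ell^{-kj'}$, the vector $\ul h$ is congruent to this point modulo $\ell^{j'}$. In that event the $\ell$-component of $\mathbf N$ is uniform in $\ell^{j'}\Z_\ell$. So the local factor is at least $\ell^{-kj'}$, whatever the value of $j$. There are only finitely many such $\ell$, and (\ref{equ:lower}) follows.

The pair $(\mathbf N,\sum\gamma^0_i\mathbf z_i)$ has the continuous, compactly supported density $\E_{\ul h}D(\ul w\,\ul a\,\ul h,\ul\gamma^0;n,\xi)$. Suppose this vanished whenever $n$ has component $0$ at all $\ell\notin\Sigma$. By uniform continuity, the left-hand side of (\ref{equ:lower}) would tend to $0$ along $q=j!/(j!)_\Sigma$, a contradiction. So suitable $\ul h$, $n_0$ and $\xi_0$ exist. The bound on $\xi_0$ follows from (\ref{equ:support}) and (\ref{equ:lambda}).
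\end{proof}

\subsection{Replacing units by integers}
To make use of Lemma~\ref{lem:positive}, we have to replace $\ul h$ by integers with a common divisor sum.

\begin{prop}\label{prop:replace}
Let $\ul h\in H^k$. For every coefficient vector $\ul c$, every $E\in\N$ and every $\varepsilon>0$, there exists $\ul v\in\N^k$ with the following properties:
\begin{enumerate}[{\rm(1)}]
\item The $v_i$ are coprime to $E$ and have no prime factor in $\mathcal P$.
\item The $v_i$ have a common divisor sum $S'$, with $E\mid S'$ and $v_i\geq(1-\varepsilon)S'$.
\item $|D(\ul c\,\ul v,\ul\gamma;n,\xi)-D(\ul c\,\ul h,\ul\gamma;n,\xi)|\leq\varepsilon$ for all $\ul\gamma\in\Gamma$, $n\in\Zh$ and $\xi\in\R$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal H$ be the set of $\ul h\in U^k$ for which the conclusion holds. It is invariant under permutations of the coordinates, and it is closed by the uniform continuity of $D$. It is also closed under products. Indeed, given $\ul h,\ul h'\in\mathcal H$, we first choose $\ul v$ for $\ul h$, with coefficient vector $\ul c\,\ul h'$ and tolerance $\varepsilon/2$. We then choose $\ul v'$ for $\ul h'$, with coefficient vector $\ul c\,\ul v$, tolerance $\varepsilon/2$ and $Ev_1\cdots v_k$ in place of $E$. The vector $\ul v\,\ul v'$ works for $\ul h\,\ul h'$.

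We will show that $\mathcal H$ contains $\ul h=(-1)^{k-1}(u,u',\dots,u')$ for every linked pair $(u,u')$. This suffices. A non-empty closed subsemigroup of a compact group is a group, so $\mathcal H$ is then a group. It contains the diagonal by Lemma~\ref{lem:index}, hence each $(u/u',1,\dots,1)$, and hence $H^k$.

\medskip
Let $Q\in\N$ be large. We apply Definition~\ref{def:cyclic} with $W=E\cdot Q!$, choose $\ul t$ uniformly at random, and let $Y\to\infty$ through the values allowed by Definition~\ref{def:linked}. With probability $1-o(1)$, the vector $\ul t$ is regular and, by Lemma~\ref{lem:blocks}(1), no $P_{ij}$ lies in $\mathcal P$. Then (1) and (2) follow from (\ref{equ:v}).

For (3), put
$$\Phi_i(\rho)=\Big(\int_\R|f(c_i\rho,\beta)|^k\,\mathrm d\beta\Big)^{1/k}.$$
By H\"older's inequality, the term of $D(\ul c\,\ul v,\ul\gamma;n,\xi)$ indexed by $\rho$ is $O(\prod_i\Phi_i(v_i\rho))$, and likewise with $\ul h$ in place of $\ul v$. By (\ref{equ:tail}),
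\begin{align}\label{equ:Phi}
\sum_{\den(\rho)\geq Z}\Phi_i(\rho)^k\ll_{\ul c}Z^{-1/5}\qquad(Z\geq1).
\end{align}
The terms with $\den(\rho)<Q$ are the same for $\ul v$ and $\ul h$, since $\ul v\equiv\ul h\pmod{Q!}$. The other terms for $\ul h$ contribute $O_{\ul c}(Q^{-1/5})$. The same is true of those terms for $\ul v$ in which $\den(\rho)\geq Q$ is coprime to $v_1\cdots v_k$, because multiplication by $v_i$ permutes these $\rho$. It remains to treat the $\rho$ whose denominator is divisible by some $P_{ij}$.

For a non-empty set $\mathcal S\subseteq\{1,\dots,k\}^2$ and regular $\ul t$, let $\mathcal R(\mathcal S,\ul t)$ be the set of $\rho$ such that $P_{ij}\mid\den(\rho)$ exactly when $(i,j)\in\mathcal S$. For other $\ul t$ let this set be empty. Put
$$s_i=\#\{j:(i,j)\in\mathcal S\}\qquad\mbox{and}\qquad m_i=\#\{j:(i',j)\in\mathcal S\mbox{ for some }i'\neq i\}.$$
If two elements of $\mathcal R(\mathcal S,\ul t)$ have the same image under $\rho\mapsto v_i\rho$, then the denominator of their difference divides $\prod_{j:(i,j)\in\mathcal S}P_{ij}$. So this map is at most $Y^{s_i+o(1)}$-to-one.

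For each $j$ counted by $m_i$, fix $i'\neq i$ with $(i',j)\in\mathcal S$. The prime $P_{i'j}$ does not divide $v_i$, so it divides $\den(v_i\rho)$. A given integer $q$ is divisible by $P_{i'j}$ for at most $\omega(q)$ of the $Y^{1-o(1)}$ values of $t_j$, and for none if $q\leq Y-1$. The $t_j$ are independent. So if $m_i>0$, then (\ref{equ:Phi}) gives
$$\E\sum_{\rho\in\mathcal R(\mathcal S,\ul t)}\Phi_i(v_i\rho)^k\leq Y^{s_i-m_i+o(1)}\sum_{\den(\rho')>Y-1}\omega(\den(\rho'))^k\,\Phi_i(\rho')^k\leq Y^{s_i-m_i-1/6+o(1)}.$$
If $m_i=0$, the left-hand side is at most $Y^{s_i+o(1)}$.

A column containing exactly one element of $\mathcal S$ contributes $k-1$ to $\sum m_i$, and a column containing at least two contributes $k$. Hence $\sum m_i\geq\sum s_i>0$. H\"older's inequality now yields
$$\E\sum_{\rho\in\mathcal R(\mathcal S,\ul t)}\prod_{i=1}^k\Phi_i(v_i\rho)\leq Y^{-1/(6k)+o(1)}.$$
We sum over $\mathcal S$ and apply Markov's inequality. With probability $1-o(1)$, the difference in (3) is $O_{\ul c}(Q^{-1/5})+o(1)$ for all $\ul\gamma$, $n$ and $\xi$. Taking first $Q$ and then $Y$ large completes the proof.
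\end{proof}

\section{Final steps}\label{sec:proof}

The main term is now positive on some residue class and some real interval. We still need to move the right-hand side of (\ref{equ:rule}) there.

\subsection{Choosing the common factor}

\begin{lemma}\label{lem:factor}
Let $W\in\N$, and let $n_0\in\Zh$ have component $0$ at every $\ell\notin\Sigma$. Let $I\subseteq(\Pi(\Sigma),\infty)$ be a non-empty open interval. Let $\mathcal Q$ be a set of primes, disjoint from $\Sigma$, with finite reciprocal sum. Then there exists $E\in\N$ such that for every positive multiple $m$ of $E$ we can find $g\in\N$ with the following properties:
\begin{enumerate}[{\rm(1)}]
\item The prime factors of $g$ divide $E$ and lie outside $\mathcal Q$.
\item $m\sigma(g)/g$ is an integer congruent to $n_0$ modulo $W$, and $\sigma(g)/g\in I$.
\item $g\ll m_\Sigma$, with an implied constant independent of $m$.
\end{enumerate}
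\end{lemma}

\begin{proof}
We may assume that every prime in $\Sigma$ divides $W$. Put $W_1=W_\Sigma$ and $W_2=W/W_1$. We replace $n_0$ by a positive integer in the same class modulo $W$, so that $W_2\mid n_0$.

Choose $E_0\in\N$ such that, for each $\ell\in\Sigma$, we have $E_0\geq\nu_\ell(W_1)$ and $\ell^{E_0}\equiv1$ modulo $(\ell-1)W_1\ell^{-\nu_\ell(W_1)}$. If $j$ is a positive multiple of $E_0$, then $\sigma(\ell^j)$ is congruent to $1$ modulo $W_1\ell^{-\nu_\ell(W_1)}$, and to $(1-\ell)^{-1}$ modulo $\ell^{\nu_\ell(W_1)}$. Consider the homomorphism
$$\psi:\Q_{>0}\to\mathcal G=(\Z/E_0\Z)^\Sigma\times(\Z/W_1\Z)^\times,\qquad\psi(z)=\big((\nu_\ell(z))_{\ell\in\Sigma},\,z/z_\Sigma\big).$$
If $g_0=\prod_{\ell\in\Sigma}\ell^{j_\ell}$ and all $j_\ell$ are positive multiples of $E_0$, then $\sigma(g_0)$ is coprime to $W_1$, and $\kappa=\psi(\sigma(g_0)/g_0)$ does not depend on the $j_\ell$. The first component of $\kappa$ is zero.

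Every element of $\mathcal G$ equals $\psi(z)$ for a positive integer $z$ divisible by all primes in $\Sigma$. The congruence $p(z-1)\equiv1\pmod{z_\Sigma W_1}$ defines a reduced class, and the primes in it satisfy $\psi(1+1/p)=\psi(z)$. By Dirichlet's theorem, infinitely many of these primes lie outside $\mathcal Q$.

The primes outside $\Sigma\cup\mathcal Q$ have divergent reciprocal sum. So there is a squarefree product $g_1$ of such primes with $\Pi(\Sigma)\sigma(g_1)/g_1\in I$. Next choose a finite set $\mathcal L$ of large primes, outside $\Sigma\cup\mathcal Q$ and not dividing $g_1$, on which $\psi(1+1/p)$ takes every value in $\mathcal G$. With $E_1$ large, we put
$$E=W_2\,g_1\prod_{p\in\mathcal L}p\prod_{\ell\in\Sigma}\ell^{E_1}.$$

Given a multiple $m$ of $E$, choose $p\in\mathcal L$ such that $m'=m\sigma(g_1p)/(g_1p)$ has $\psi(m')\kappa=\psi(n_0)$. Then $m'$ is an integer multiple of $W_2$, and $j_\ell=\nu_\ell(m')-\nu_\ell(n_0)$ is a large multiple of $E_0$ for each $\ell\in\Sigma$. We define $g_0$ with these exponents and put $g=g_0g_1p$. Properties (1) and (3) are clear.

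The number $N=m\sigma(g)/g=m'\sigma(g_0)/g_0$ is an integer multiple of $W_2$, with $N_\Sigma=(n_0)_\Sigma$ and $\psi(N)=\psi(n_0)$. Hence $N\equiv n_0\pmod W$. Finally, $\sigma(g)/g$ is as close as we like to $\Pi(\Sigma)\sigma(g_1)/g_1$ once $E_1$ and the primes in $\mathcal L$ are large enough. So it lies in $I$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}

\begin{proof}[Proof of Theorem~\ref{thm}]
As $\theta$ can be taken arbitrarily small, it suffices to show that $A_{\ul w}(x)\geq x^{k-1-4k\theta}$ for all large $x$. Suppose this fails along a sequence $x\to\infty$. For each such $x$, let $J$ be maximal with $M\leq x^{1-\theta}$. Then $M\gg x^{1-2\theta}$ by Lemma~\ref{lem:blocks}(4). We pass to a subsequence as in Section~\ref{sec:circle}. From here on, implied constants may depend on everything except $x$.

\medskip
Take $\ul h$, $n_0$ and $\xi_0$ from Lemma~\ref{lem:positive}. By continuity, there are $\varepsilon\in(0,\lambda)$, $W\in\N$ and an open interval $I\subseteq(\Pi(\Sigma),\infty)$ around $\xi_0$ with the following property. If $(1-\varepsilon)\gamma_i^0\leq\gamma_i\leq\gamma_i^0$ for all $i$, then $\ul\gamma\in\Gamma$ and
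\begin{align}\label{equ:final}
D(\ul w\,\ul a\,\ul h,\ul\gamma;n,\xi)\geq3\varepsilon\qquad\mbox{whenever } n\equiv n_0\ (\mathrm{mod}\ W)\mbox{ and }\xi\in I.
\end{align}
Let $\mathcal Q$ consist of $\mathcal P$ and the prime factors of $a_1\cdots a_k$, and take $E$ from Lemma~\ref{lem:factor}. We apply Proposition~\ref{prop:replace} with $\ul c=\ul w\,\ul a$ and with $Ea_1\cdots a_k$ in place of $E$, and obtain $\ul v$ and $S'$. None of these choices depends on $x$.

\medskip
Now put $m=SS'M$, which is a multiple of $E$. Take $g$ from Lemma~\ref{lem:factor} and put $N=m\sigma(g)/g$. We apply Lemma~\ref{lem:asymptotic} with $\ul c=\ul w\,\ul a\,\ul v$ and $T=SS'$. By Proposition~\ref{prop:replace}(3) and (\ref{equ:final}), for large $x$ the equation
$$w_1a_1v_1b_1+\dots+w_ka_kv_kb_k=N$$
has at least $\varepsilon|\mathcal B|^k/m\gg M^{k-1-k\theta}\gg x^{k-1-3k\theta}$ solutions $\ul b\in\mathcal B^k$.

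For each solution put $n_i=ga_iv_ib_i$. The four factors are pairwise coprime, and so
$$\sigma(n_i)=\sigma(g)m=gN=w_1n_1+\dots+w_kn_k.$$
Since $(1-\lambda)^2S'M\leq v_ib_i\leq S'M$, the last condition in (\ref{equ:lambda}) gives $n_1<\dots<n_k$. Moreover $g\ll M_\Sigma\leq M^\theta$, so $n_k\ll M^{1+\theta}\leq x^{1-\theta^2}$, and thus $n_k\leq x$ for large $x$. Different solutions give different tuples. Hence $A_{\ul w}(x)\gg x^{k-1-3k\theta}$ along our subsequence, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma. \emph{Ann. of Math. (2)} 194 (2021), 795--815.

\bibitem{BH} R. C. Baker and G. Harman, Shifted primes without large prime factors. \emph{Acta Arith.} 83 (1998), 331--361.

\bibitem{BD} E. Bombieri and H. Davenport, Small differences between prime numbers. \emph{Proc. Roy. Soc. London Ser. A} 293 (1966), 1--18.

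\bibitem{Dickson} L. E. Dickson, Amicable number triples. \emph{Amer. Math. Monthly} 20 (1913), 84--92.

\bibitem{Dimitrov} S. Dimitrov, Generalizations of amicable numbers. \emph{J. Integer Seq.} 28 (2025), Article 25.4.2; arXiv:2408.07387.

\bibitem{Elliott} P. D. T. A. Elliott, The multiplicative group of rationals generated by the shifted primes, I. \emph{J. Reine Angew. Math.} 463 (1995), 169--216.

\bibitem{Erdos35} P. Erd\H{o}s, On the normal number of prime factors of $p-1$ and some related problems concerning Euler's $\phi$-function. \emph{Quart. J. Math. Oxford Ser.} 6 (1935), 205--213.

\bibitem{Erdos55} P. Erd\H{o}s, On amicable numbers. \emph{Publ. Math. Debrecen} 4 (1955), 108--111.

\bibitem{FI} J. Friedlander and H. Iwaniec, \emph{Opera de Cribro}. Amer. Math. Soc. Colloq. Publ. 57, 2010.

\bibitem{Harper} A. J. Harper, Minor arcs, mean values, and restriction theory for exponential sums over smooth numbers. \emph{Compos. Math.} 152 (2016), 1121--1158.

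\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}. Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{LZ} S. Li and Z. Zhuang, Coprime pairs with equal sum of divisors, assuming smooth shifted primes. arXiv:2610.15674 (2026).

\bibitem{Lichtman} J. D. Lichtman, Primes in arithmetic progressions to large moduli, and shifted primes without large prime factors. arXiv:2211.09641 (2022).

\bibitem{Mason} T. E. Mason, On amicable numbers and their generalizations. \emph{Amer. Math. Monthly} 28 (1921), 195--200.

\bibitem{OpenAI} OpenAI, Weighted dilation graphs, smooth shifted primes and totient fibers. Preprint (2026), \url{https://github.com/openai/math}.

\bibitem{Pollack} P. Pollack, Amicable numbers. arXiv:2610.05661 (2026).

\bibitem{Pomerance} C. Pomerance, On amicable numbers. In \emph{Analytic Number Theory}, Springer, Cham, 2015, 321--327.

\end{thebibliography}

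\end{document}
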